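\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\bag{\mathsf{bag}}
\newcommand\adh{\mathsf{adh}}
\newcommand\mrg{\mathsf{mrg}}
\newcommand\cone{\mathsf{cone}}
\newcommand\comp{\mathsf{comp}}
\newcommand\profile{\mathsf{profile}}
\newcommand\poly{\mathrm{poly}}

\title{Disjoint-Paths Oracles Under Vertex Failures\\ in Linear Space and Constant Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a \emph{disjoint-paths oracle} for general undirected graphs. For every fixed $k$, it uses $O(n)$ space and answers the following query in $O(1)$ time: given $k$ terminal pairs and $k$ failed vertices, can the pairs be joined by vertex-disjoint paths that avoid the failures? The oracle is deterministic, and it is built in polynomial time with an exponent independent of $k$.

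Constant query time with near-linear space was known for one pair, which is connectivity under vertex failures. For $k$ pairs, the previous options were to store all answers or to solve each query from scratch in almost-linear time. We also show that the queries can be answered from vertex labels of $O(\log^4 n)$ bits.

The main new ingredients are (i) a \emph{combing lemma} that reroutes disjoint paths through a small separator in any graph with a suitable layering, and (ii) a bounded family of \emph{tree automata} that together decide all queries in such a graph.
\end{abstract}

\tableofcontents

\section{Introduction}

We study \emph{disjoint-paths oracles under vertex failures}. A connectivity oracle tells us whether one pair of vertices can still communicate after some vertices fail. We ask whether several pairs can do so at once, along paths that share no vertex. This is the $k$-Disjoint Paths problem of Robertson and Seymour~\cite{RS95}, asked many times on the same graph.

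\paragraph{Problem.}
A \emph{pattern} in a graph $G$ is a loopless multigraph $M$ with $V(M)\subseteq V(G)$. Its vertices are the \emph{terminals}. A \emph{realization} of $M$ assigns to each edge of $M$ a path of $G$ with the same ends, so that no internal vertex of a path is a terminal or lies on another path. (A one-edge path may serve several parallel edges.) A \emph{$k$-pattern} has at most $k$ vertices and at most $k$ edges. An \emph{oracle for $k$-patterns} has two phases.
\begin{itemize}
\item \textbf{Preprocess:} Build a data structure from $k$ and a graph $G$ with $n$ vertices and $m$ edges.
\item \textbf{Query:} Decide whether a given $k$-pattern is realizable in $G$.
\end{itemize}
An isolated terminal acts as a failed vertex, so no separate update phase is needed. One edge plus isolated terminals is a connectivity query under vertex failures. A matching plus isolated terminals is a disjoint-paths query under vertex failures. We write $O_k(\cdot)$ to hide factors that depend only on $k$.

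\paragraph{One pair is well understood.}
For connectivity under vertex failures, a line of work~\cite{DP20,LS22,BFSW26} has led to nearly optimal oracles whose update time depends mildly on $n$. Time independent of $n$ was achieved by van den Brand and Saranurak~\cite{BS19} with quadratic space, and by Pilipczuk et al.~\cite{PSSTV22} with linear space, using unbreakable decompositions. Li, Long, Pidugu, Saranurak and Wang~\cite{LLPSW26} refined the latter approach to get $\poly(k)$ time, near-linear preprocessing and $O_k(n\alpha_c(n))$ space, where $\alpha_c$ is an inverse Ackermann function. They ask whether the factor $\alpha_c(n)$ can be removed.

\paragraph{The frontier: several pairs.}
The deterministic oracles with $n$-independent time rest on the fact that connectivity inside an unbreakable bag can be decided by a local search. This is false for disjoint paths. A large grid is unbreakable, yet the existence of two disjoint paths between four of its boundary vertices depends on their cyclic order.

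A single instance can be solved in almost-linear time for fixed $k$~\cite{KPS24}. Schirrmacher et al.~\cite{SSSTV24} handle first-order formulas with disjoint-paths predicates on graphs that exclude a topological minor, but they give a cubic-time model-checking algorithm and not a data structure. We know of no earlier oracle for $k$-patterns, even in planar graphs, with query time independent of $n$ and with space polynomial in $n$ of degree independent of $k$.

\paragraph{Our results.}
We show that for fixed $k$, disjoint paths can be queried within the same space and time as plain connectivity.

\begin{theorem}[Main theorem: linear space, $n$-independent query]\label{thm:main}
For every $k$, there is a deterministic oracle for $k$-patterns in general graphs with $O_k(n)$ space, $O_k(n^{O(1)})$ preprocessing time, and $O_k(1)$ query time. The exponent in the preprocessing time is an absolute constant.
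\end{theorem}

The space is optimal in $n$, since connectivity queries alone need $\Omega(n\log n)$ bits. The hidden factors come from graph minor theory and are very large. Some superpolynomial dependence on $k$ is unavoidable unless $\mathrm P=\mathrm{NP}$. Our preprocessing time is not near-linear. Table~\ref{tbl} gives a comparison.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Queries & Space & Preprocessing & Query time\\
\hline\hline
Pilipczuk et al.~\cite{PSSTV22} & one pair & $O_k(m)$ & $O_k(mn^2)$ & $O_k(1)$\\ \hline
Li et al.~\cite{LLPSW26} & one pair & $O_k(n\alpha_c(n))$ & $\widetilde O_k(m)$ & $\poly(k)$\\ \hline
Solve from scratch~\cite{KPS24} & $k$-patterns & $O(m)$ & none & $O_k(m^{1+o(1)})$\\ \hline
Store all answers & $k$-patterns & $O_k(n^k)$ & $O_k(n^{k+O(1)})$ & $O_k(1)$\\ \hline
\textbf{This paper} & $k$-patterns & $O_k(n)$ & $O_k(n^{O(1)})$ & $O_k(1)$\\ \hline
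\end{tabular}
\caption{Deterministic oracles under vertex failures, assuming $m\ge n$. Query time includes the time to process the failures, and $\widetilde O$ hides polylogarithmic factors.}
\label{tbl}
\end{table}

\paragraph{Other consequences: labels and connectivity oracles.}
Connectivity under a fixed number of vertex failures can be decided from labels of polylogarithmic length~\cite{PPP24,LPS25}. Our oracle extends this to disjoint paths.

\begin{theorem}\label{thm:labels}
For every $k$, the vertices of any graph can be given labels of $O_k(\log^4 n)$ bits so that the realizability of a $k$-pattern is determined by the pattern and the labels of its terminals.
\end{theorem}

Section~\ref{sec:cons} also treats edge failures, edge insertions and edge-disjoint paths. It further shows that one of our simpler lemmas removes the factor $\alpha_c(n)$ from the oracle of~\cite{LLPSW26}.

\paragraph{Techniques.}
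We keep the framework of~\cite{PSSTV22,LLPSW26}, which composes profiles along an unbreakable decomposition. From~\cite{SSSTV24} we take the distinction between bags with and without a large clique minor, and the insight, based on~\cite{RS95}, that disjoint paths are local in the first kind. Our main contribution concerns the second kind.

There we use a new combing lemma (Lemma~\ref{lem:comb}). Its closest relative is due to Golovach, Stamoulis and Thilikos~\cite{GST23}, who reroute a linkage onto prescribed rails of a planar annulus. Our lemma needs no embedding, and in exchange it offers a bounded list of alternatives. Its first step is the standard use of the unique linkage theorem, as in~\cite{GST23}. We combine the lemma with Baker's shifting technique~\cite{Bak94}.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the proof and Section~\ref{sec:prelim} collects tools. Sections~\ref{sec:prep} and~\ref{sec:query} reduce Theorem~\ref{thm:main} to minor-free graphs. Section~\ref{sec:minorfree} handles those graphs, and Section~\ref{sec:comb} proves the combing lemma. Section~\ref{sec:cons} derives the consequences, and Section~\ref{sec:open} lists open problems.

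\section{Overview}\label{sec:overview}

\paragraph{The unbreakable decomposition framework.}
The ways in which paths can use a subgraph with a small boundary are recorded by its \emph{profile}, and profiles can be composed. In a tree decomposition of bounded adhesion, we may therefore replace everything below a child by a small gadget. This turns each bag into a \emph{node graph}. The terminals single out $O(k)$ important nodes, and we skip the stretches between them in constant time. It remains to compute the profile of a single node graph on a few vertices chosen at query time.

\paragraph{Node graphs with a large clique minor.}
Take a smallest separation between the terminals and the clique minor. On the clique side any routing is possible, so adding edges there does not change the answer. By unbreakability, only a bounded part of the node graph lies on the other side. We cover that part by a local search and treat the rest as a clique.

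\paragraph{Combing.}
For the other node graphs, the graph minor structure theorem provides layerings. One should think of concentric cycles in a planar graph. A few consecutive layers have bounded treewidth, but a single layer may be a huge separator. The combing lemma says that in a long run of layers we can delete edges so that a small separator appears and a solution survives. The proof reroutes the solution in many places by Menger's theorem. Each rerouting may permute the paths, but the permutations of some consecutive places multiply to the identity.

\paragraph{Tree automata.}
We cannot comb everywhere and be left with one graph of bounded treewidth, because the places to comb overlap. So we arrange the vertices as the leaves of a binary tree and comb separately for each node of that tree. This shows that the terminals below a node can affect the answer in only a bounded number of ways, provided the terminals are in good position. Hence a tree automaton decides such queries. We build $k^2$ shifted trees, and every query is in good position for one of them.

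\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs other than patterns are simple. We work on a word RAM and assume $k\ge2$. A quantity is \emph{bounded} if it is at most a function of $k$ and of the other fixed parameters at hand, and $O_k(\cdot)$ may hide those parameters too. \emph{Polynomial time} means $O_k(n^{O(1)})$ with an absolute exponent.

A \emph{linkage} is a union of vertex-disjoint paths, possibly of length zero. A \emph{$K_t$-model} is a family of $t$ disjoint, connected, pairwise adjacent \emph{branch sets}. A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$.

\paragraph{Patterns and profiles.}
The \emph{split graph} of $G$ for a pattern $M$ has $\deg_M(v)$ copies of each terminal $v$ and one copy of every other vertex. Two copies are adjacent when their originals are. Give each end of each edge of $M$ its own copy. Then $M$ is realizable if and only if a linkage of the split graph joins the resulting pairs. For bounded $M$ this can be decided in polynomial time, and so can the existence of a $K_t$-model for bounded $t$~\cite{RS95}.

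For $Z\subseteq V(G)$, let $\profile(G,Z)$ be the set of realizable patterns with vertex set $Z$ and maximum degree at most $k$. For bounded $Z$ there are boundedly many possible profiles.

\begin{lemma}[Gluing]\label{lem:glue}
Let $G=G_1\cup\dots\cup G_r$, and let $Z_i\subseteq V(G_i)$ contain every vertex that $G_i$ shares with another $G_j$. A pattern $M$ with $V(M)\subseteq\bigcup_i Z_i$ and maximum degree at most $k$ is realizable in $G$ if and only if there are $M_i\in\profile(G_i,Z_i)$ whose union, with multiplicities, is a subdivision of $M$ plus isolated vertices.
\end{lemma}
\begin{proof}
Cut the paths of a realization at the vertices of $\bigcup_i Z_i$. No segment has a shared vertex in its interior, so each can be assigned to a $G_i$ that contains it. Each vertex is an end of at most $k$ segments, since $k\ge2$. The segments assigned to $G_i$ realize the required $M_i$. Conversely, concatenate realizations of the $M_i$.
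\end{proof}

In particular, suppose we replace $G_1$ by another graph with the same profile on $Z_1$. This preserves the realizability of every pattern of maximum degree at most $k$ with no terminal in $V(G_1)\setminus Z_1$.

\paragraph{Tree decompositions.}
We use the notation of~\cite{LLPSW26}. For a node $x$ of a rooted tree decomposition $(T,\bag)$, the \emph{adhesion set} $\adh(x)$ is the intersection of $\bag(x)$ with the bag of its parent, and is empty at the root. We write $\cone(x)$ for the union of the bags in the subtree of $x$, and we set $\comp(x)=\cone(x)\setminus\adh(x)$ and $\mrg(x)=\bag(x)\setminus\adh(x)$. Each vertex $v$ lies in $\mrg(x_v)$ for a unique node $x_v$. The \emph{torso} of $x$ is $G[\bag(x)]$ with the adhesion sets of $x$ and of its children made into cliques.

Merging each non-root node with $\mrg(x)=\emptyset$ into its parent leaves at most $n+1$ nodes. It changes no remaining bag, adhesion set or cone, and it adds no torso edge. We do this to both decompositions cited below.

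\paragraph{Unbreakable decompositions.}
A set $U$ is \emph{$q$-unbreakable} in $G$ if every separation $(A,B)$ of order at most $q$ has $|A\cap U|\le q$ or $|B\cap U|\le q$. By Menger's theorem, this holds exactly when any two $(q+1)$-subsets of $U$ are joined by $q+1$ disjoint paths. A graph is \emph{full at} $Z$ if every component left after deleting $Z$ is adjacent to every vertex of $Z$.

\begin{theorem}[\cite{CKL21}]\label{thm:unbreakable}
For bounded $q$, one can compute in polynomial time a tree decomposition of $G$ in which, for every node $x$, we have $|\adh(x)|\le q$, the bag of $x$ is $q$-unbreakable in $G$, and $G[\cone(x)]$ is full at $\adh(x)$.
\end{theorem}

\paragraph{Graph minors.}
We use three theorems of Robertson and Seymour.

\begin{theorem}[{\cite[Section 5]{RS95}}]\label{thm:clique}
Let $S\subseteq V(G)$, and let $G$ have a $K_t$-model with $t\ge2|S|$. Suppose no separation $(A,B)$ of order less than $|S|$ has $S\subseteq A$ and a branch set inside $B\setminus A$. Then for every partition $S_1,\dots,S_r$ of $S$, there are disjoint connected subgraphs $T_1,\dots,T_r$ with $V(T_i)\cap S=S_i$.
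\end{theorem}

\begin{theorem}[Unique linkage theorem~\cite{RS09}]\label{thm:vital}
For every $\ell$ there is $w(\ell)$ with the following property. If a linkage of at most $\ell$ paths contains all vertices of $G$, and no other linkage joins the same pairs, then $G$ has treewidth at most $w(\ell)$.
\end{theorem}

A graph is \emph{$h$-almost-embeddable} if, after deleting at most $h$ \emph{apices}, it is the union of a graph $F_0$ embedded in a surface of Euler genus at most $h$ and at most $h$ disjoint graphs called \emph{vortices}. Each vortex has its own closed disc, and the discs are disjoint. The disc meets $F_0$ exactly in the vertices $u_1,\dots,u_r$ that the vortex shares with $F_0$, which lie in this order on its boundary. The vortex has a path decomposition $B_1,\dots,B_r$ of width at most $h$ with $u_i\in B_i$.

\begin{theorem}[\cite{RS03,GKR13}]\label{thm:structure}
For every $t$ there is $h$ such that every $K_t$-minor-free graph has a tree decomposition with adhesion sets of size at most $h$ and $h$-almost-embeddable torsos. The decomposition and the embeddings can be computed in polynomial time.
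\end{theorem}

\paragraph{Evaluation on trees.}
We will twice evaluate a rooted tree bottom-up. A query places at most $k$ terminals at nodes of the tree. These nodes and their ancestors are \emph{active}. An active node is \emph{important} if it holds a terminal, has at least two active children, or is the root. There are at most $2k$ important nodes. We find them and their active children with $O(k^2)$ lowest common ancestor and level ancestor queries, which take constant time after linear preprocessing~\cite{HT84,BF04}.

Each active node gets a \emph{state}. At an unimportant node, the state will be obtained from that of its active child by a map fixed in advance. The next lemma lets us skip these nodes. It is elementary and may be folklore; \cite{PSSTV22} uses factorization forests for this purpose.

\begin{lemma}\label{lem:lift}
Suppose each node of an $N$-node rooted tree has at most $\sigma$ states, and each non-root node has a map from its states to those of its parent. After $O(\sigma N)$ preprocessing time, we can find in $O(1)$ time the image of any state of a node at any given ancestor.
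\end{lemma}
\begin{proof}
The maps turn the pairs (node, state) into a rooted forest. The query is a level ancestor query in this forest.
\end{proof}

\section{Preparing the disjoint-paths oracle}\label{sec:prep}

In this section we describe the data structure for Theorem~\ref{thm:main}. It relies on the following special case, whose proof is deferred to Section~\ref{sec:minorfree}.

\begin{theorem}\label{thm:minorfree}
For all $k$ and $t$, every $K_t$-minor-free graph has an oracle for $k$-patterns with $O_k(n)$ space, polynomial preprocessing time, and $O_k(1)$ query time.
\end{theorem}

\subsection{Gadgets and node graphs}\label{sec:gadgets}

The following definitions apply to any tree decomposition with $O(n)$ nodes and bounded adhesion sets. For a non-root node $y$, the \emph{gadget} $\Gamma_y$ is a graph containing $\adh(y)$, with as few vertices as possible, such that
\begin{enumerate}
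\item it induces the same graph on $\adh(y)$ as $G$ does;
\item it has the same profile on $\adh(y)$ as $G[\cone(y)]$;
\item it is full at $\adh(y)$ if $G[\cone(y)]$ is.
\end{enumerate}
Its other vertices are new and form its \emph{interior}. The graph $G[\cone(y)]$ is a candidate, and up to renaming there are boundedly many possible sets of requirements. So the gadgets have bounded size, and we find each by trying graphs in order of size. Let $s$ be the largest number of vertices in a gadget.

The \emph{node graph} $G_x$ is the union of $G[\bag(x)]$ and the gadgets of the children of $x$. Note that $\sum_x|V(G_x)|=O_k(n)$.

\subsection{Data structure}

Apply Theorem~\ref{thm:unbreakable} with $q=3k$. Whenever several children of a node have the same adhesion set $Z$, hang them below a binary tree of new nodes with bag $Z$. This keeps the properties in Theorem~\ref{thm:unbreakable} and leaves $O(n)$ nodes. Now at most two children of any node have the same adhesion set. Compute the gadgets, and set
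\[
t=(k+1)s+7k,\qquad \Delta=3k+s\,(4k+2^{3k+1}).
\]
We call $x$ a \emph{clique node} if $G_x$ has a $K_t$-minor. A vertex of $G_x$ is \emph{light} if its degree in $G_x$ is at most $\Delta$. We store the following.
\begin{enumerate}
\item The tree, the node $x_v$ for every vertex $v$, and the names in the relevant node graphs of all vertices, adhesion sets and gadget interiors.
\item For each clique node $x$, the adjacency lists of the light vertices of $G_x$.
\item For each other node $x$, the oracle of Theorem~\ref{thm:minorfree} for $k'$-patterns in $G_x$. The bounded number $k'$ is fixed in Section~\ref{sec:exact}.
\item The tables of Lemma~\ref{lem:compose} below.
\end{enumerate}
This takes $O_k(n)$ space and polynomial time.

\section{Query algorithm}\label{sec:query}

Let $M$ be a $k$-pattern with nonempty terminal set $X$. Place each terminal $v$ at $x_v$; this determines the active nodes. For an active node $x$, let $H_x$ be $G_x$ without the interiors of the gadgets of its active children. Let
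\[
Z_x=\adh(x)\cup(X\cap\mrg(x))\cup\bigcup_{y\text{ active child of }x}\adh(y).
\]
The set $Z_x$ is bounded. It contains all terminals of $H_x$ and all vertices that $H_x$ shares with another $H_{x'}$.

The union $\widehat G$ of the graphs $H_x$ arises from $G$ by replacing the cones of the inactive children of active nodes by gadgets. So Lemma~\ref{lem:glue} gives:
\begin{quote}
$(\dagger)$ A pattern of maximum degree at most $k$ whose terminals lie in active bags is realizable in $\widehat G$ if and only if it is realizable in $G$.
\end{quote}

\subsection{Combining the nodes}

A \emph{node procedure} for $x$ receives the active children of $x$ and the set $X\cap\mrg(x)$. In $O_k(1)$ time it returns $\profile(H_x^*,Z_x)$, where $H_x^*$ is obtained from $H_x$ by adding edges that depend only on this input. It is \emph{exact} if $H_x^*=H_x$. Let $G^*$ be the union of the $H_x^*$ over the active nodes.

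\begin{lemma}\label{lem:compose}
Consider any tree decomposition with $O(n)$ nodes and bounded adhesion sets, with a procedure for every node. With $O_k(n)$ extra space and polynomial preprocessing, we can compute $\profile(G^*,X)$ in $O_k(1)$ time.
\end{lemma}
\begin{proof}
Number the terminals. For an active node $x$, take the union of the graphs $H^*_{x'}$ over the active nodes $x'$ in its subtree. The state of $x$ is the profile of this union on $\adh(x)\cup(X\cap\comp(x))$, with the terminals in $\comp(x)$ named by their numbers. So a state is a set of patterns on $\adh(x)$ and some of the numbers $1,\dots,k$, and each node has boundedly many states.

Lemma~\ref{lem:glue} computes the state of $x$ from the output of its procedure and the states of its active children. This rule makes sense for arbitrary sets of patterns. If $x$ is unimportant, the input of its procedure is just its active child $y$. The rule is then a fixed map from the states of $y$ to those of $x$. We precompute these maps and apply Lemma~\ref{lem:lift}. A query visits only the important nodes, bottom-up. The state of the root is the required profile.
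\end{proof}

\subsection{Case 1: $x$ is not a clique node}\label{sec:exact}

An oracle for $k'$-patterns in $G_x$ gives an exact node procedure. Take each pattern on $Z_x$ of maximum degree at most $k$. Add the interior vertices of the gadgets of the active children as isolated terminals, and query the result in $G_x$. These patterns have bounded size, and we let $k'$ be such a bound.

\subsection{Case 2: $x$ is a clique node}

Let $Y_x$ be the set of vertices on paths of $H_x$ that start in $Z_x$, have at most $\Delta$ vertices, and use only light vertices. Define $H_x^*$ by making $V(H_x)\setminus Y_x$ a clique.

The set $Y_x$ and its neighborhood $N(Y_x)$ in $H_x$ are bounded, and a breadth-first search finds them in $O_k(1)$ time. A vertex of $H_x^*$ outside $Z_x\cup Y_x\cup N(Y_x)$ has all its neighbors in the clique, so any path through it can bypass it. Hence $\profile(H_x^*,Z_x)$ equals the profile of the subgraph induced by $Z_x\cup Y_x\cup N(Y_x)$. We compute that by brute force.

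This procedure is not exact, but the added edges do no harm.

\begin{lemma}\label{lem:sound}
$M$ is realizable in $G^*$ if and only if it is realizable in $G$.
\end{lemma}
\begin{proof}
By $(\dagger)$, we may compare $G^*$ with $\widehat G$. Also by $(\dagger)$, every active bag is $3k$-unbreakable in $\widehat G$, because the disjoint paths that witness this realize patterns of maximum degree at most one.

Add the new edges to $\widehat G$ one clique node at a time. Let $G'$ be the graph just before the edges of $x$ are added. Then $\bag(x)$ is $3k$-unbreakable in $G'$, and every edge of $G'$ at a vertex of $V(H_x)\setminus Z_x$ belongs to $H_x$. We show that the edges of $x$ do not change the answer. Let $\widetilde G$ be the split graph of $G'$ for $M$. Let $\widetilde X$ be the set of copies of terminals, so $|\widetilde X|\le2k$.

Take a $K_t$-model in $G_x$. Discard the at most $ks+k$ branch sets that meet $X$ or the interior of the gadget of an active child. The branch sets that avoid $\bag(x)$ are pairwise adjacent, so they lie in a single gadget. Discard these at most $s$ sets too. At least $6k$ branch sets remain.

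Choose a separation $(A,B)$ of $\widetilde G$ of minimum order with $\widetilde X\subseteq A$ and some remaining branch set inside $B\setminus A$. Put $S=A\cap B$. The separation $(\widetilde X,V(\widetilde G))$ shows that $|S|\le2k$. We may assume that every component of $\widetilde G[A\setminus B]$ meets $\widetilde X$, by moving the others to $B\setminus A$. At least $4k$ branch sets avoid $S$, and they all lie in $B\setminus A$.

\emph{Edges inside $B$ are harmless.} By the minimality of $(A,B)$, Theorem~\ref{thm:clique} applies to $\widetilde G[B]$ and $S$. Suppose that a linkage joins the terminal pairs after edges are added inside $B$. Each of its maximal subpaths inside $B$ has both ends in $S$. Partition $S$ into the sets of ends of these subpaths and singletons. Theorem~\ref{thm:clique} then replaces the subpaths by disjoint paths of $\widetilde G[B]$ that meet $S$ only in their ends.

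\emph{The new edges lie inside $B$.} It suffices to show that if $v\in V(H_x)$ has a copy in $A\setminus B$, then $v\in Y_x$. Let $A'=(A\setminus\widetilde X)\cup X$ and $B'=(B\setminus\widetilde X)\cup X$. This is a separation of $G'$ of order at most $3k$. Since $B'$ contains at least $4k$ vertices of $\bag(x)$, we have $|A'\cap\bag(x)|\le3k$.

Now count the gadgets of $H_x$ whose interior meets $A'$. At most $3k$ of them have an interior vertex in $A'\cap B'$. Each of the others has a whole interior component in $A'\setminus B'$. By fullness, its adhesion set is a subset of $A'\cap\bag(x)$, so there are at most $2\cdot2^{3k}$ such gadgets. Therefore
\[
|A'\cap V(H_x)|\le 3k+s\,(3k+2^{3k+1})=\Delta-ks .
\]
If $v\in V(H_x)$ has a copy in $A\setminus B$, all its neighbors in $G'$ lie in $A'$. It has at most $ks$ further neighbors in $G_x$, so it is light. Follow a path in $\widetilde G[A\setminus B]$ from this copy towards $\widetilde X$, and stop at the first copy of a vertex of $Z_x$. This gives a path of $H_x$ from $v$ to $Z_x$ inside $A'$. It has at most $\Delta$ vertices, and all of them are light. So $v\in Y_x$.
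\end{proof}

\subsection{Complete query process}

We compute $\profile(G^*,X)$ by Lemma~\ref{lem:compose}, using the procedures of Cases 1 and 2, and check whether it contains $M$. This takes $O_k(1)$ time and is correct by Lemma~\ref{lem:sound}. So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:minorfree}.

\section{Data structure for minor-free graphs}\label{sec:minorfree}

In this section we prove Theorem~\ref{thm:minorfree}. We first reduce it to graphs with a suitable layering, and then build an oracle for those.

\subsection{Tame layerings}

A \emph{layering} of $G$ consists of a set $A$ of apices and a \emph{level} $\lambda(v)\in\{0,\dots,n\}$ for each $v\notin A$, such that the levels of adjacent vertices differ by at most one. For any integer $j$, a \emph{$j$-tower} is a component of the subgraph induced by the vertices of level at least $j$. So for $j\le0$ the $j$-towers are the components of $G-A$. The layering is \emph{$c$-tame} if $|A|\le c$ and every $j$-tower $C$ satisfies the following.
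\begin{itemize}
\item[(T1)] The vertices of $C$ with a neighbor of level $j-1$ lie in at most $c$ components of $G[C\cap\lambda^{-1}(j)]$.
\item[(T2)] For every $d\ge1$, contracting each $(j+d)$-tower in $G[C]$ to a vertex gives a graph of treewidth at most $cd$.
\end{itemize}

\begin{lemma}\label{lem:layering}
Let $x$ be a node of the decomposition of Theorem~\ref{thm:structure}, and define $G_x$ as in Section~\ref{sec:gadgets}. A $c$-tame layering of $G_x$, with $c$ bounded, can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $A$ be the set of apices of the torso. Call the components of $G_x-\bag(x)$ \emph{flaps}; they have at most $s$ vertices. Let $F$ be the graph on $\bag(x)\setminus A$ in which two vertices are adjacent if they are adjacent in $G_x$ or to a common flap. It is a spanning subgraph of the torso minus $A$, so it consists of an embedded graph $F_0$ and at most $h$ vortices.

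\emph{The levels.} In the disc of each vortex, add to $F_0$ the path $u_1\cdots u_r$ and a \emph{hub} adjacent to all $u_i$. The components of the resulting graph can be treated separately, so assume it is connected. Add a vertex $o$ adjacent to all hubs, or to one arbitrary vertex if there is no hub. Call the result $W$. Each edge at $o$ raises the Euler genus by at most two. So $W$ has a cellular embedding in a surface of Euler genus $g\le3h$, which can be found in polynomial time~\cite{Moh99}.

Let $\rho(v)$ be half the distance from $o$ to $v$ in the vertex--face incidence graph of $W$. The vertices $u_i$ have $\rho\in\{1,2\}$, and we set $\rho=2$ on the other vortex vertices. Then $\rho$ changes by at most one along each edge of $F$ or $W$, and these two graphs have the same edges at vertices with $\rho\ge3$. For $v\in V(F)$ let
\[
\lambda(v)=\max\{0,\lfloor\rho(v)/2\rfloor-1\}.
\]
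Give all vertices of a flap the largest level of its neighbors in $F$, or $0$ if it has none. These neighbors form a clique of $F$, so this is a layering. For $j\ge1$, a $j$-tower consists of a component $D$ of $W[\rho\ge2j+2]$ and the flaps adjacent to $D$.

\emph{Proof of (T1).} The condition is vacuous for $j\le0$. Let $j\ge1$ and $i=2j+2$. For $D$ as above, let $D_i$ be its set of vertices with $\rho=i$. A vertex of the tower with a neighbor of level $j-1$ lies in $D_i$ or in a flap adjacent to $D_i$. All flaps adjacent to $D_i$ have level $j$, so every edge of $F[D_i]$ corresponds to a path of $G_x$ within level $j$. It thus suffices to bound the number of components of $W[D_i]$.

Let $O$ be the component containing $o$ of the surface minus $D$. It contains all vertices with $\rho<i$ and all faces of $W$ incident with them. So every vertex of $D_i$ is on the boundary of $O$. If $v\in D$ has $\rho(v)>i$, every face of $W$ at $v$ has its boundary in $D$. These faces are then faces of $D$ different from $O$, and $v$ is not on the boundary of $O$.

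Hence $D_i$ is the vertex set of the boundary walks of $O$. Suppose there are $b$ such walks, and push them slightly into $O$. This gives $b$ disjoint two-sided closed curves. Both $O$ and $D$ are connected, so cutting along $b-1$ of the curves leaves the surface connected. Thus $2(b-1)\le g$, and $W[D_i]$ has at most $g/2+1$ components.

\emph{Proof of (T2).} We may assume $j\ge0$. Let $i=2j+2$ if $j\ge1$, and $i=0$ otherwise. Let $W'$ be $W[\rho\ge i]$ with the components of $W[\rho\ge2(j+d)+2]$ contracted.

Add to $W$ a vertex in each face, adjacent to all vertices of that face. Contract the same components, and delete the vertices of faces whose boundary was contracted entirely. If $j\ge1$, also contract the connected set formed by the vertices with $\rho<i$ and their faces. The result contains $W'$, has Euler genus at most $g$, and has radius $O(d)$. So $W'$ has treewidth $O((g+1)d)$~\cite{Epp00}.

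If $j=0$, we restore each vortex by adding its bag $B_a$ to every bag that contains $u_a$. This is a tree decomposition because $u_1\cdots u_r$ is a path of $W'$, and the bag sizes grow by a factor of at most $h+1$. A flap inside a contracted tower creates no edge that $F$ did not already provide. The neighbors of any other flap form a clique of $F$ and so share a bag. We attach a new bag there, containing the flap and its neighbors. This proves (T2) with $c$ depending only on $h$ and $s$.
\end{proof}

\subsection{Windows}

The following lemma is proved in Section~\ref{sec:comb}. It does not restrict where the terminals lie.

\begin{lemma}[Combing lemma]\label{lem:comb}
For all $k$ and $c$ there is $p\ge1$ with the following property. Let $A\subseteq V(G)$ with $|A|\le c$. Let $V_0,\dots,V_{p+1}$ be a partition of $V(G)\setminus A$, with empty parts allowed, such that every edge of $G-A$ joins equal or consecutive parts. Suppose that for $1\le i\le p$, at most $c$ components of $G[V_i]$ have a neighbor in $V_{i-1}$. Then we can compute in polynomial time a bounded family of pairs $(D,S)$ such that:
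\begin{enumerate}
\item $D$ is a set of edges between different parts, and $S$ is a bounded vertex set that meets every $V_0$--$V_{p+1}$ path of $G-A-D$;
\item every $k$-pattern realizable in $G$ is realizable in $G-D$ for at least one of the pairs.
\end{enumerate}
\end{lemma}

Fix a graph $G$ with a $c$-tame layering, and fix this $p$. A \emph{window} is a pair $(C,C')$, where $C$ is a $j$-tower for some $j$ and $C'\subseteq C$ is a $(j+p)$-tower.

\begin{corollary}\label{cor:windows}
Given boundedly many windows, we can compute in polynomial time a bounded family of pairs $(G',S)$, where $G'$ is a spanning subgraph of $G$ and $S\supseteq A$ is a bounded vertex set, such that:
\begin{enumerate}
\item a $k$-pattern is realizable in $G$ if and only if it is realizable in one of the graphs $G'$;
\item for each pair and each given window $(C,C')$, every path of $G'-S$ that meets $C'$ stays in $C$.
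\end{enumerate}
\end{corollary}
\begin{proof}
For one window, let $C=C_0\supseteq C_1\supseteq\dots\supseteq C_p=C'$ be the towers of levels $j,\dots,j+p$ that contain $C'$. Put $V_0=V(G)\setminus(A\cup C)$, $V_i=C_{i-1}\setminus C_i$ for $1\le i\le p$, and $V_{p+1}=C'$. An edge of $G-A$ that leaves $C_i$ goes from level $j+i$ to level $j+i-1$. So edges between different parts join consecutive parts and different levels. By (T1), Lemma~\ref{lem:comb} applies, and it still applies after any edges between different levels are deleted.

Treat the windows one at a time, applying the lemma to every graph obtained so far. Let $S$ be the union of $A$ and the separators found along the way.
\end{proof}

\subsection{Tree automata from signatures}

A \emph{placement} is an injective partial map from $\{1,\dots,k\}$ to $V(G)$. Let $\Phi$ be a polynomial-time function on placements with boundedly many values, and let $U\subseteq V(G)$. Two placements $\alpha,\alpha'$ into $U$ are \emph{equivalent} if they have the same domain and $\Phi(\alpha\cup\eta)=\Phi(\alpha'\cup\eta)$ for every placement $\eta$ into $V(G)\setminus U$ with a disjoint domain. A \emph{signature} for $U$ is a polynomial-time function on placements into $U$, with boundedly many values, such that placements with the same value are equivalent.

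\begin{lemma}\label{lem:automaton}
Suppose we have a rooted binary tree with leaf set $V(G)$, and a signature for the set of leaves below each node. Then $\Phi$ can be evaluated in $O_k(1)$ time, using $O_k(n)$ space and polynomial preprocessing.
\end{lemma}
\begin{proof}
We choose boundedly many \emph{representative} placements at each node, bottom-up. At a leaf, keep all $k+1$ placements. At an inner node, form all unions of one representative from each child with disjoint domains. Keep one union for each signature value, and store a table that maps each union to the one kept. At the root, store $\Phi$ of each representative.

Given a placement $\alpha$, the tables assign a representative to every node as its state. By induction, this state is equivalent to the part of $\alpha$ below the node: replace the two halves by their representatives one after the other, and then replace the union. So the state of the root gives $\Phi(\alpha)$. An inactive node has the empty placement as its state. An unimportant active node therefore applies a fixed map to the state of its active child, and Lemma~\ref{lem:lift} applies.
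\end{proof}

\subsection{The oracle for a tame layering}

\begin{lemma}\label{lem:tameoracle}
A graph given with a $c$-tame layering, for bounded $c$, has an oracle for $k$-patterns with $O_k(n)$ space, polynomial preprocessing time, and $O_k(1)$ query time.
\end{lemma}
\begin{proof}
Let $P=pk^2$. For a \emph{shift} $i\in\{0,\dots,k^2-1\}$, the \emph{cut levels} are the integers congruent to $ip$ modulo $P$. The \emph{meet level} of two distinct vertices in the same component of $G-A$ is the largest $j$ such that a $j$-tower contains both. The pair is \emph{bad} if its meet level lies in $[\ell-p,\ell)$ for some cut level $\ell$. All other pairs of vertices are \emph{good}, and a placement is good if it contains no bad pair.

A pair is bad for at most one shift, and $k$ vertices form fewer than $k^2$ pairs. So every placement is good for some shift. For a fixed shift, let $\Phi(\alpha)$ be the set of realizable $k$-patterns on the image of $\alpha$ if $\alpha$ is good, with terminals named by their indices. Otherwise let $\Phi(\alpha)=\bot$. It suffices to apply Lemma~\ref{lem:automaton} to each shift, since a query can try all shifts.

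\emph{The tree.} Let $\ell_0$ be the largest cut level with $\ell_0\le0$. The top of the tree is any binary tree whose leaves are the apices and the $\ell_0$-towers. We expand each tower recursively as follows.

Let $C$ be an $\ell$-tower, where $\ell$ is a cut level. Its \emph{items} are its vertices of level less than $\ell+P$ and the $(\ell+P)$-towers inside it. The items partition $C$. Let $\widehat C$ be the $(\ell-p)$-tower containing $C$. Let $K$ be $G[\widehat C]$ with every $(\ell+P+p)$-tower contracted. By (T2), $K$ has bounded treewidth.

Compute a bounded-width tree decomposition of $K$~\cite{Bod96}. By duplicating bags, make its tree binary and give each item a leaf of its own whose bag meets the image of the item in $K$. Delete the subtrees without items and suppress the nodes with one child. The resulting tree replaces the leaf $C$.

Consider a node of this tree, with bag $\beta$, and let $U$ be the union of the items below it. The definition of a tree decomposition gives:
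\begin{quote}
$(*)$ A connected subgraph of $K$ that contains the images of an item inside $U$ and of an item outside $U$ meets $\beta$.
\end{quote}

\emph{Small separators.} For $b\in\beta$, let $C_j(b)$ be the $j$-tower containing $b$, when it exists. A contracted vertex $b$ stands for the tower $C_{\ell+P+p}(b)$. Apply Corollary~\ref{cor:windows} to the window $(\widehat C,C)$ and to all existing windows
\[
\bigl(C_{\ell+P-p}(b),\,C_{\ell+P}(b)\bigr),\qquad \bigl(C_{\ell+P}(b),\,C_{\ell+P+p}(b)\bigr)\qquad(b\in\beta).
\]
Add the uncontracted vertices of $\beta$ to every set $S$, and call the resulting family $\mathcal F$. For a node in the top part of the tree, let $U$ again be the set of vertices below it, and let $\mathcal F=\{(G,A)\}$.

\begin{claim}\label{claim:sep}
If $(G',S)\in\mathcal F$ and the pair $u\in U$, $v\notin U$ is good, then $G'-S$ has no $u$--$v$ path.
\end{claim}
\begin{proof}
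This is clear in the top part. Otherwise, suppose $Q$ is such a path. It meets $C$, so it stays in $\widehat C$. The meet level of $u$ and $v$ is therefore at least $\ell-p$, and by goodness it is at least $\ell$. So $v\in C$, and the two vertices lie in different items $I_u$ and $I_v$. In particular, their meet level is less than $\ell+P$. By $(*)$, the image of $I_u\cup Q\cup I_v$ contains some $b\in\beta$.

Suppose $b$ is in the image of $Q$. Then $b$ is contracted, because $Q$ avoids $S$. So $Q$ meets $C_{\ell+P+p}(b)$ and stays in $C_{\ell+P}(b)$. This contradicts the bound on the meet level.

Otherwise $b$ is in the image of one of the two items, and that item is the tower $C_{\ell+P}(b)$. Then $Q$ stays in $C_{\ell+P-p}(b)$. The meet level lies in $[\ell+P-p,\ell+P)$, so the pair is bad, a contradiction.
\end{proof}

\emph{The signature.} For a placement $\alpha$ into $U$, record the following.
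\begin{enumerate}
\item The domain of $\alpha$, and whether $\alpha$ is good. Outside the top part, also record for each $b\in\beta$ which indices are mapped into $C_{\ell+P-p}(b)$.
\item For each $(G',S)\in\mathcal F$, the indices mapped into $S$ together with their values, and the partition of the other indices by the components of $G'-S$. For each such component $R$, record the profile of $G'[R\cup S]$ on $S$ and the vertices of $\alpha$ in $R$, the latter named by their indices.
\end{enumerate}
This record takes boundedly many values and is computable in polynomial time. Suppose $\alpha$ and $\alpha'$ have the same record, and let $\eta$ be a placement outside $U$ with a disjoint domain.

We first check that $\alpha\cup\eta$ is good exactly when $\alpha'\cup\eta$ is. Only pairs $u\in U$, $v\notin U$ need attention, and in the top part they are all good. Elsewhere, if $v\notin C$, the goodness of the pair does not depend on $u\in C$. If $v\in C$, the pair is bad exactly when one $(\ell+P-p)$-tower contains both vertices. That tower contains both their items, so by $(*)$ it is $C_{\ell+P-p}(b)$ for some $b\in\beta$. Hence part 1 of the record decides the matter.

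Now let both placements be good, and fix $(G',S)\in\mathcal F$. Write $G'$ as the union of $G'[S]$ and the graphs $G'[R\cup S]$, where $R$ ranges over the components of $G'-S$. By Lemma~\ref{lem:glue}, realizability in $G'$ depends only on the profiles of these pieces, each taken on $S$ and the terminals in the piece.

By Claim~\ref{claim:sep}, a component that meets $\eta$ meets neither $\alpha$ nor $\alpha'$. By part 2, the components that meet $\alpha$ can be matched to those that meet $\alpha'$ with equal profiles. Matched pieces then also have equal profiles on $S$ alone. So the pieces with no terminal outside $S$ have the same multiset of profiles in both cases. Thus the same patterns are realizable in $G'$ for $\alpha\cup\eta$ and for $\alpha'\cup\eta$. As this holds for every pair in $\mathcal F$, Corollary~\ref{cor:windows} gives $\Phi(\alpha\cup\eta)=\Phi(\alpha'\cup\eta)$. So the record is a signature.
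\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minorfree}]
Take the decomposition of Theorem~\ref{thm:structure} and form its node graphs. By Lemmas~\ref{lem:layering} and~\ref{lem:tameoracle}, for any bounded $k'$, each $G_x$ has a constant-time oracle for $k'$-patterns of size $O_k(|V(G_x)|)$. As in Section~\ref{sec:exact}, these oracles give exact node procedures. Then $G^*=\widehat G$, and Lemma~\ref{lem:compose} and $(\dagger)$ finish the proof.
\end{proof}

\section{Proof of the combing lemma}\label{sec:comb}

We now prove Lemma~\ref{lem:comb}, the last missing piece of Theorem~\ref{thm:main}. Assume $c\ge1$. Let $w=w(k+c)$ be given by Theorem~\ref{thm:vital}, and set
\[
r=(w+1)c^{w+2},\qquad N=1+r!\,(2r+1),\qquad p_0=(w+3)N^{r+c+1},\qquad p=(3k+2c+1)p_0 .
\]
We call $V_1,\dots,V_p$ the \emph{layers}. The at most $c$ components of $G[V_i]$ with a neighbor in $V_{i-1}$ are its \emph{entrances}. For an interval $J$ of layers, let $G_J$ be the subgraph that they induce. A connected subgraph of $G_J$ \emph{crosses} $J$ if it meets the first and the last layer of $J$. It then contains a path crossing any given subinterval of $J$.

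Let $\gamma(J)$ be the number of components of $G_J$ that cross $J$. If $|J|\ge2$, each of them contains an entrance of the second layer, so $\gamma(J)\le c$.

\subsection{The family of separators}

For each interval $K$ of even length, we define an edge set $D(K)$. Consider each component $\Gamma$ of $G_K$ that crosses $K$. While $\Gamma$ still has more than $r$ disjoint paths crossing $K$, delete an edge of $\Gamma$ between the two middle layers of $K$. Such an edge exists, because every crossing path uses one. Let $D(K)$ be the set of all deleted edges.

A deletion lowers the maximum number of disjoint crossing paths by at most one. So $\Gamma-D(K)$ has at most $r$ such paths, and it has exactly $r$ if an edge of $\Gamma$ was deleted. By Menger's theorem, a set $S(K)$ of at most $cr$ vertices meets every path of $G_K-D(K)$ that crosses $K$. It thus meets every $V_0$--$V_{p+1}$ path of $G-A-D(K)$.

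Our family consists of the at most $p^2$ pairs $(D(K),S(K))$. It remains to prove the second assertion of the lemma.

\subsection{A linkage with few crossings}

Fix a realization of a $k$-pattern with terminal set $X$. Deleting $X\cup A$ from it leaves a linkage $L$ of at most $k+c$ paths. Any linkage in $G-A-X$ that joins the same pairs can take the place of $L$. The terminals and the ends of $L$ are at most $3k+2c$ vertices, so some interval $I_0$ of $p_0$ layers contains none of them.

Call an edge \emph{free} if both its ends lie in the same layer of $I_0$. Among the linkages in $G-A-X$ that join the same pairs, choose $L$ with the fewest edges that are not free. For $J\subseteq I_0$, let $\tau(J)$ be the number of components of $L\cap G_J$ that cross $J$.

\begin{claim}\label{claim:few}
If $J\subseteq I_0$ and $|J|\ge w+3$, then $\tau(J)\le r$.
\end{claim}
\begin{proof}
Take the union of $L$ and all components of layers of $I_0$ that meet $L$. Contract the free edges of $L$. Then, while some vertex is not on $L$, contract a free edge that joins such a vertex to $L$. Let $H$ be the resulting simple graph. In it, $L$ has become a spanning linkage $L^*$ whose edges are exactly the edges of $H$ that are not free.

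A linkage of $H$ that joins the same pairs lifts to $G-A-X$ by adding only free edges. By the choice of $L$, it must contain every edge of $L^*$, and so it equals $L^*$. By Theorem~\ref{thm:vital}, $H$ has treewidth at most $w$.

Since $\tau$ cannot decrease when we pass to a subinterval, we may assume $|J|=w+3$. Each crossing component of $L\cap G_J$ meets an entrance in each of the last $w+2$ layers of $J$. If $\tau(J)>r$, then $w+2$ of these components meet the same $w+2$ entrances.

In $H$ we thus have $w+2$ disjoint paths and $w+2$ disjoint connected sets, with every path meeting every set. The unions of one path and one set are connected and pairwise intersect. Any $w+1$ vertices miss one of these unions. So they form a bramble of order at least $w+2$, and $H$ has treewidth at least $w+1$~\cite{ST93}. This is a contradiction.
\end{proof}

\subsection{A stable interval}

Start with $I=I_0$ and cut $I$ into $N$ equal \emph{blocks}. If some block has a larger value of $\tau+\gamma$ than $I$, replace $I$ by that block and repeat. By Claim~\ref{claim:few}, this happens at most $r+c$ times. So we stop with an interval $I$ whose blocks, numbered $1,\dots,N$, have at least $w+3$ layers each.

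Neither $\tau$ nor $\gamma$ can decrease on a subinterval. Hence both are the same for all unions $J$ of consecutive blocks of $I$. Consequently, for any block of such a union $J$:
\begin{quote}
$(**)$ Each crossing component of $G_J$ contains exactly one crossing component for the block, and every crossing component for the block arises in this way. The same holds for $L\cap G_J$.
\end{quote}
Let $R_1,\dots,R_\ell$ be the crossing components of $L\cap G_I$. They are paths, and $\ell\le r$. Let $R_h^b$ be the crossing component of $L$ for block $b$ that lies in $R_h$.

\begin{claim}\label{claim:mono}
For $1<b<N$, every vertex $v$ of $L$ in block $b$ lies on some $R_h$, strictly between $R_h^{b-1}$ and $R_h^{b+1}$.
\end{claim}
\begin{proof}
No end of $L$ lies in $I$. So we can follow $L$ from $v$ in both directions until it is about to leave blocks $b-1$, $b$ and $b+1$. In each direction, the last stretch is a crossing component for block $b-1$ or for block $b+1$. These two components are distinct, because $v$ lies between them. They belong to the same component of $L\cap G_I$. By $(**)$, that component is some $R_h$, and the two are $R_h^{b-1}$ and $R_h^{b+1}$.
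\end{proof}

In particular, $R_h^1,\dots,R_h^N$ appear in this order along $R_h$.

\subsection{Rerouting}

For $0\le j\le r!$, let $b_j=1+j(2r+1)$. Choose a vertex $x_{h,j}\in R_h^{b_j}$ for each $h$, and let $X_j=\{x_{1,j},\dots,x_{\ell,j}\}$. For $j\ge1$, let $L_j$ consist of the subpaths of the $R_h$ from $x_{h,j-1}$ to $x_{h,j}$. Let $K_j$ be the union of the $2r$ blocks strictly between $b_{j-1}$ and $b_j$, and put $\Omega_j=L_j\cup G_{K_j}$.

By Claim~\ref{claim:mono}, every vertex of $L$ in $K_j$ is an internal vertex of $L_j$. So $\Omega_j$ meets $L$ only in $L_j$. Two different graphs $\Omega_j$ are disjoint, except that $\Omega_j$ and $\Omega_{j+1}$ share $X_j$.

\begin{claim}\label{claim:reroute}
The graph $\Omega_j-D(K_j)$ contains $\ell$ disjoint $X_{j-1}$--$X_j$ paths.
\end{claim}
\begin{proof}
Write $D=D(K_j)$, and let $Z$ be a set of fewer than $\ell$ vertices. By Menger's theorem, it suffices to find one such path that avoids $Z$. Some path $Q$ of $L_j$ avoids $Z$; say it lies on $R_h$. Each half of $K_j$ has $r\ge\ell$ blocks. So $Z$ misses a block $b'$ in the first half and a block $b''$ in the second half.

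Let $a$ be the last block of the first half. Every edge of $D$ joins block $a$ to block $a+1$. By Claim~\ref{claim:mono}, the part of $Q$ up to $R_h^{b'}$ has no vertex in block $a+1$, and the part from $R_h^{b''}$ onwards has no vertex in block $a$. So both parts avoid $D$.

By $(**)$, the path $Q$ contains a crossing component of $L\cap G_{K_j}$, which contains $R_h^{b'}$ and $R_h^{b''}$. Let $\Gamma$ be the component of $G_{K_j}$ containing it. Then $\Gamma-D-Z$ has a path $Q'$ that crosses $K_j$. Indeed, if no edge of $\Gamma$ was deleted, we take a subpath of $Q$. Otherwise, one of the $r$ disjoint crossing paths of $\Gamma-D$ avoids $Z$.

By $(**)$, $\Gamma$ contains exactly one crossing component of the subgraph induced by block $b'$. This component contains $R_h^{b'}$, meets $Q'$, and avoids both $Z$ and $D$. The same holds for block $b''$. These two components, the path $Q'$ and the two parts of $Q$ together connect $X_{j-1}$ to $X_j$ in $\Omega_j-D-Z$.
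\end{proof}

The paths of Claim~\ref{claim:reroute} join each $x_{h,j-1}$ to $x_{\pi_j(h),j}$, for some permutation $\pi_j$ of $\{1,\dots,\ell\}$. There are $r!+1>\ell!$ products $\pi_j\circ\dots\circ\pi_1$ with $0\le j\le r!$, so two of them are equal. Hence $\pi_{j''}\circ\dots\circ\pi_{j'}$ is the identity for some $1\le j'\le j''$.

Replace $L_{j'},\dots,L_{j''}$ by the new paths. The result is a linkage in $G-A-X$ that joins the same pairs as $L$. It meets $G_{K_{j'}}$ only in the new paths of $\Omega_{j'}$, so it avoids $D(K_{j'})$. The other edges of the realization have an end in $X\cup A$ and are therefore not in $D(K_{j'})$. So the pattern is realizable in $G-D(K_{j'})$. This proves Lemma~\ref{lem:comb}. \qed

\section{Labels and other consequences}\label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
The structures of Lemmas~\ref{lem:compose} and~\ref{lem:automaton} both evaluate a tree. At an important node they read only data attached to that node, to its active children, and to the terminals it holds. Suppose each such piece of data has $O_k(L)$ bits, where $L\ge\log n$. We show that labels of $O_k(L\log n)$ bits suffice.

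The \emph{record} of a node consists of its data, its DFS interval in the tree, and the DFS intervals of its pairs (node, state) in the forest of Lemma~\ref{lem:lift}. The records of a node and an ancestor determine the composed map between them, by interval containment. Call one child of each inner node with the most descendants \emph{heavy}, and call the edges to the other children \emph{light}.

The label of a vertex $v$ contains its own data and the records of the following $O(\log n)$ nodes: the root, the node holding $v$, both ends of each light edge between these two, and the heavy children of all these nodes. A node with two active children has an active child along a light edge. So the labels of the terminals contain the records of all important nodes and of their active children. The intervals identify these nodes, and the evaluation can be carried out.

In Lemma~\ref{lem:automaton} the data are bounded tables, so graphs with a tame layering have labels of $O_k(\log^2n)$ bits. An exact node procedure needs only the labels in $G_x$ of boundedly many vertices. So minor-free graphs have labels of $O_k(\log^3n)$ bits. The procedure of a clique node needs, for each vertex of $Z_x$, the adjacency lists of boundedly many nearby light vertices. This is $O_k(\log n)$ bits. So general graphs have labels of $O_k(\log^4n)$ bits.
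\end{proof}

\begin{corollary}
With $O_k(n+m)$ space and polynomial preprocessing, the following queries take $O_k(1)$ time.
\begin{enumerate}
\item After at most $k$ vertex failures, edge failures and edge insertions, is a given $k$-pattern realizable? Are two given vertices joined by $k$ distinct internally disjoint paths?
\item After at most $k$ edge failures, can $k$ given pairs be joined by edge-disjoint paths?
\end{enumerate}
\end{corollary}
\begin{proof}
For the first part, subdivide every edge. Edge failures become vertex failures, and parallel pattern edges must then use distinct paths. (Parallel edges of a pattern between adjacent terminals may be reduced to one beforehand.) To handle insertions, query the profile on the terminals, the failures and the ends of the new edges, and apply Lemma~\ref{lem:glue}. For the second part, attach $2k$ pendant edges to every vertex and apply Theorem~\ref{thm:main} to the line graph. Each end of a requested path gets its own pendant edge.
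\end{proof}

Finally, Lemma~\ref{lem:lift} answers the third open question of~\cite{LLPSW26}.

\begin{corollary}
There is a deterministic vertex-failure connectivity oracle with $2^{O(k^2)}n$ space, $O(m)+\widetilde O_k(n)$ preprocessing time, $O(k^6)$ update time and $O(k)$ query time.
\end{corollary}
\begin{proof}
The oracle of \cite[Theorem 1.2]{LLPSW26} has these bounds, apart from an extra $O(k^2n\alpha_c(n))$ space for the structure of its Lemma 4.3. Given a node $y$ and an ancestor $x$, that structure returns in $O(1)$ time a graph on $\adh(x)\cup\adh(y)$, which records the connections through the part of $G$ between the two nodes.

Let $x'$ be the parent of $x$. The graph for $(x',y)$ is determined by the graph for $(x,y)$ and the precomputed graph for $(x',x)$. If we name the vertices of $\adh(y)$ by their positions, these graphs form $2^{O(k^2)}$ states per node. So Lemma~\ref{lem:lift} can replace that structure.
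\end{proof}

\section{Discussions and Open Problems}\label{sec:open}

For fixed $k$, Theorem~\ref{thm:main} has optimal space and query time. It falls short of the best one-pair oracles in two respects.
\begin{enumerate}
\item \textbf{Almost-linear preprocessing.} Unbreakable decompositions~\cite{Kor25}, disjoint paths~\cite{KPS24} and the graph minor decomposition~\cite{HJ26} can all be computed in linear or almost-linear time. Our signatures, however, are computed separately at each node, on windows that overlap. Can the oracle be built in $O_k(m^{1+o(1)})$ time?
\item \textbf{Query time polynomial in $k$.} NP-hardness does not prevent all the superpolynomial dependence on $k$ from being moved into the preprocessing and the space. Is there an oracle with $O_k(n)$ space and $\poly(k)$ query time?
\end{enumerate}

\end{document}
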